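\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem*{thm}{Theorem}
\newtheorem{theo}{Theorem}
\newtheorem{cor}{Corollary}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Ric}{\mathit{Ric}}
\newcommand{\Scal}{\mathit{Scal}}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}

\begin{document}
\title[Weakly selfdual K\"ahler surfaces]{A short proof of the classification of\\ weakly selfdual K\"ahler surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the local and global classification, due to
Apostolov, Calderbank and Gauduchon, of K\"ahler surfaces with harmonic
anti-selfdual Weyl tensor. Bochner's formula attaches to such a surface two
quartic polynomials which differ by a constant. The local normal forms are
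read off from these polynomials, and the compact case is decided by the sign
of the constant. Neither the classification of complex surfaces nor the theory
of extremal or toric metrics is used.
\end{abstract}
\maketitle

\section*{Introduction}

A K\"ahler surface is \emph{weakly selfdual} if its anti-selfdual Weyl tensor
satisfies $\delta W^-=0$. K\"ahler--Einstein surfaces and selfdual K\"ahler
surfaces are examples. The latter were described locally by R.~Bryant
\cite{bryant}, and the compact ones are locally symmetric by a theorem of
B.-Y.~Chen \cite{chen}. For weakly selfdual surfaces, W.~Jelonek
\cite{jelonek} obtained a partial classification in the compact case. The
complete answer was found by V.~Apostolov, D.~Calderbank and P.~Gauduchon
\cite{ACG}, and the purpose of this paper is to prove it by a shorter route.

Put $s=\frac16\Scal$, and let $p$ be the complex determinant of $\Ric-s$. In
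the terminology of \cite{ACG}, $p$ is the pfaffian of the normalized Ricci
form.

\begin{thm}[\cite{ACG}]
Let $(M,g,J,\omega)$ be a connected weakly selfdual K\"ahler surface. Then $s$
and $p$ Poisson-commute, and $K_1=J\grad s$ and $K_2=J\grad p$ are Killing
vector fields. Exactly one of the following cases occurs.

\smallskip\noindent{\rm (i)} $K_1$ and $K_2$ are independent on a dense open
set. There the structure has the local form
\eqref{eq:orthog}--\eqref{eq:orthoJ}, in which $F$ is an arbitrary polynomial
of degree $4$ and $F-G$ is an arbitrary constant. This constant vanishes
precisely when $g$ is selfdual \textup(Theorem~{\rm\ref{th:ortho}}\textup).

\smallskip\noindent{\rm (ii)} $K_1$ is non-zero on a dense open set and $K_2$
is a constant multiple of $K_1$. On that set the structure is locally of
cohomogeneity one and has the Calabi form \eqref{eq:calabi}--\eqref{eq:V}
\textup(Theorem~{\rm\ref{th:calabi}}\textup).

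\smallskip\noindent{\rm (iii)} $K_1=K_2=0$. The Ricci tensor is parallel, so
$g$ is K\"ahler--Einstein or a local product of two Riemann surfaces of
constant curvature.

\smallskip If $M$ is compact, case {\rm (i)} does not occur, and in case
{\rm (ii)} $M$ is, up to scale, the first Hirzebruch surface $F_1$ with
Calabi's metric \eqref{eq:model} \textup(Theorem~{\rm\ref{th:compact}}\textup).
\end{thm}

In \cite{ACG} the local statement is obtained by classifying K\"ahler surfaces
with a hamiltonian $2$-form, which depend on arbitrary functions, and then
imposing the curvature condition. The compact statement uses Chen's theorem,
a signature theorem of Kotschick, the classification of complex surfaces with
a holomorphic vector field, Maruyama's description of the automorphisms of
ruled surfaces, and Calabi's theorem on the isometries of extremal metrics. A
second route is provided by the later theory of hamiltonian $2$-forms in all
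dimensions \cite{H1,H2,H4} (see also \cite{BR} for the local part). It passes
through the classification of compact K\"ahler manifolds carrying such a form,
which rests on toric geometry and on the structure of rigid torus actions.

The proof below uses none of these results. Let $\xi\ge\eta$ be the eigenvalues
of $\Ric-s$, and suppose that $s$ is not constant. Before choosing any
coordinates, we deduce from Bochner's formula that
\[
(\xi-\eta)|d\xi|^2=F(\xi),\qquad (\eta-\xi)|d\eta|^2=G(\eta),
\]
where $F$ and $G$ are quartics, the same on all of $M$, and $F-G$ is constant.
The local normal forms follow at once. On a compact surface in case (i), the
minimum of $\eta$ is attained along a complex curve which is rotated by $K_1$.
The speeds of rotation at its two poles must agree, and this forces $F-G<0$.
The same argument at the maximum of $\xi$ gives $G-F<0$, a contradiction. In
case (ii) the same computation determines the quartic, and one Chern number
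then identifies $F_1$. Chen's theorem comes out as a corollary.

Several ingredients are borrowed, although we prove them all.
Lemma~\ref{lem:MT} is due to Matsumoto and Tanno \cite{MT}; see also
\cite{jelonek}. Proposition~\ref{prop:killing} and the orthogonality of $d\xi$
and $d\eta$ come from \cite{ACG}, and we derive them with the matrix notation
and the characteristic polynomial used in \cite{bryant,H1}. Conserved
polynomials of the kind found in Proposition~\ref{prop:quartics} go back to
Bryant \cite{bryant} and are developed in \cite{H1}. The frame used in
Theorem~\ref{th:ortho} is that of \cite{ACG}. Lemma~\ref{lem:period} is the
familiar boundary condition of the Calabi construction \cite{calabi}, in the
form it takes in the work of Derdzi\'nski and Maschler \cite{DM,derd}. The
contribution of this paper is the order of the argument and, above all, the
sign comparison of Section~\ref{s:compact}, which we have not seen elsewhere.

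Section~\ref{s:wsd} constructs the quartics and separates the three cases.
Sections~\ref{s:ortho} and~\ref{s:calabi} give the local forms in cases (i)
and (ii), together with their converses. Compact surfaces are treated in
Section~\ref{s:compact}.

\section{Weakly selfdual K\"ahler surfaces}\label{s:wsd}

\subsection{The Matsumoto--Tanno identity}

Throughout, $M$ is connected, $\omega=g(J\cdot,\cdot)$, $J$ acts on $1$-forms
through the metric, and $R_{U,Y}=[\nabla_U,\nabla_Y]-\nabla_{[U,Y]}$. We view
$TM$ as a hermitian vector bundle of rank two, with $iU=JU$. For a vector $U$
we write $U^*$ for the complex linear form $g(U,\cdot)+ig(JU,\cdot)$, so that
$U^*Y$ is a number and $YU^*$ is an endomorphism. Traces, determinants and
wedge products of vectors are taken over $\C$. A hermitian endomorphism $B$
corresponds to the $J$-invariant $2$-form $g(JB\cdot,\cdot)$. In this way
$\Ric$ corresponds to the Ricci form $\rho$, and trace-free endomorphisms
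correspond to anti-selfdual forms. We set
\[
A=\Ric-s,\qquad X=\grad s,\qquad H=\nabla X,
\]
so that $\tr A=s$ and $\det A=p$. We use the following standard facts; see
\cite{besse}, and \cite{kob} for the last assertion of (c).

\begin{itemize}
\item[(a)] By the Bianchi identity, $\delta W^-=0$ if and only if the
Cotton--York form $C_Z(U,Y)=g((\nabla_UA)Y-(\nabla_YA)U,Z)$ is selfdual for
every $Z$. The block of the curvature operator on $\Lambda^-$ is
$W^-+\frac12s$.
\item[(b)] A function $f$ is a \emph{Killing potential}, meaning that
$J\grad f$ is Killing, if and only if its hessian is complex linear. In that
case $Y=\grad f$ is holomorphic, and Bochner's formula reads
$\grad\tr\nabla Y=-\Ric(Y)$.
\item[(c)] On a connected manifold, an isometry or a Killing field is
determined by its $1$-jet at a point. Each component of the zero set of a
Killing field $K$ is a closed totally geodesic submanifold with tangent spaces
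$\ker\nabla K$.
\item[(d)] $\rho=-\frac12dJd\log|\nu|^2$ for any non-vanishing local
holomorphic section $\nu$ of $\Lambda^2_\C TM$.
\end{itemize}

Following \cite{H1}, call a field $B$ of hermitian endomorphisms
\emph{hamiltonian} if $2\nabla_UB=U\Xi^*+\Xi U^*$ for all $U$, where
$\Xi=\grad\tr B$. Then $aB+b$ is hamiltonian for all real constants $a,b$.

\begin{lemma}\label{lem:MT}
A K\"ahler surface is weakly selfdual if and only if $A$ is hamiltonian, that
is,
\begin{equation}\label{eq:MT}
2\nabla_UA=UX^*+XU^*.
\end{equation}
\end{lemma}
\begin{proof}
Since $g(\Ric\,Y,Z)=\rho(Y,JZ)$ and $d\rho=0$, we have
$C_Z=-\nabla_{JZ}\rho-ds\wedge Z^\flat$. Hence
$C_{JU}=\nabla_U\rho-ds\wedge(JU)^\flat$. The $J$-invariant part of
$ds\wedge(JU)^\flat$ corresponds to $\frac12(UX^*+XU^*)$, as one sees by
evaluating on pairs $(Z,JZ)$, and its anti-invariant part is selfdual. By (a),
$\delta W^-=0$ if and only if the two sides of \eqref{eq:MT} have the same
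trace-free part. Both have trace $2\,ds(U)$.
\end{proof}

\subsection{The Killing potentials}

For the rest of this section $M$ is weakly selfdual. For $t\in\R$ put
\[
P(t)=\det(t-A)=t^2-st+p,\qquad X_t=(A+t-s)X.
\]
Since $A+t-s$ is the adjugate of $t-A$, equation \eqref{eq:MT} gives
\begin{equation}\label{eq:gradP}
\grad P(t)=-X_t,\qquad (t-A)X_t=P(t)X.
\end{equation}
In particular $JX_t=tK_1-K_2$.

\begin{prop}\label{prop:killing}
The functions $s$ and $p$ are Poisson-commuting Killing potentials. Moreover,
$H$ commutes with $A$, and $\nabla_XX_t=HX_t$.
\end{prop}
\begin{proof}
Differentiating \eqref{eq:MT} and skew-symmetrizing, we find
\begin{equation}\label{eq:curv}
2[R_{U,Y},A]=Y(HU)^*+(HU)Y^*-U(HY)^*-(HY)U^*.
\end{equation}
Replace $(U,Y)$ by $(\zeta U,\zeta Y)$ with $\zeta\in\C$, $|\zeta|=1$. The left
side does not change. On the right, the coefficient of $\zeta^2$ is
$Y(SU)^*-U(SY)^*$, where $S$ is the antilinear part of $H$. This must vanish,
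and taking $U,Y$ independent over $\C$ gives $S=0$. So $s$ is a Killing
potential.

Next, from \eqref{eq:MT} and $2\,ds(U)=U^*X+X^*U$ we get
\begin{equation}\label{eq:hess}
\nabla X_t=(A+t-s)H+\tfrac12\bigl(|X|^2-XX^*\bigr).
\end{equation}
This is complex linear, so $P(t)$ is a Killing potential, and in particular so
is $p=P(0)$. It is also symmetric, being minus a hessian, so $AH=HA$. Applying
\eqref{eq:hess} to $X$ now gives $\nabla_XX_t=HX_t$. Finally
$dp(K_1)=g((s-A)X,JX)=0$, because $A$ is hermitian.
\end{proof}

\subsection{The two quartics}

In this subsection and the next, $s$ is not constant. By (c), $X\ne0$ on a
dense open set. Let $\xi\ge\eta$ be the eigenvalues of $A$. They are
continuous on $M$, and smooth on $M_0=\{\xi>\eta\}$. The set $M_0$ is dense,
for if $A$ is scalar on an open set, then \eqref{eq:MT} with $U=X$ shows that
$X=0$ there.

On $M_0$ let $L_\xi$ and $L_\eta$ be the eigenlines of $A$. By
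\eqref{eq:gradP},
\begin{equation}\label{eq:Xt}
(A+t-s)X=X_t=(t-\eta)\grad\xi+(t-\xi)\grad\eta.
\end{equation}
Taking $t=\xi$ and $t=\eta$ at a given point, we see that \emph{$\grad\xi$ and
$\grad\eta$ are the components of $X$ in $L_\xi$ and $L_\eta$}.

At every point of $M$ the commuting endomorphisms $A$ and $H$ have a common
eigenbasis. Let $h_\xi$ and $h_\eta$ be the corresponding eigenvalues of $H$.
Finally put
\[
\Phi(t)=g(X,X_t).
\]
This is an affine function of $t$, with slope $|X|^2$, whose coefficients are
smooth functions on $M$.

\begin{prop}\label{prop:quartics}
There are polynomials with constant coefficients
\[
F(t)=-\tfrac12t^4+\alpha t^2+\beta t+C_1,\qquad
G(t)=-\tfrac12t^4+\alpha t^2+\beta t+C_2
\]
such that, with $Q=F'=G'$, the following identities hold on all of $M$:
\begin{gather}
\label{eq:Q}
Q(\xi)=|X|^2+2(\xi-\eta)h_\xi,\qquad Q(\eta)=|X|^2+2(\eta-\xi)h_\eta,\\
\label{eq:FG}
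\Phi(\xi)=F(\xi),\qquad \Phi(\eta)=G(\eta).
\end{gather}
Moreover, $Q(e)=0$ for any constant $e$ such that $P(e)$ vanishes identically.
\end{prop}
\begin{proof}
By Bochner's formula and \eqref{eq:gradP},
\[
\grad\tr\nabla X_t=-(A+s)X_t=P(t)X-(t+s)X_t=\grad\bigl((t+s)P(t)\bigr).
\]
Therefore the polynomial
\[
Q(t):=2\tr\nabla X_t-2(t+s)P(t)
\]
has constant coefficients. It clearly has the last property stated. The trace
of \eqref{eq:hess} is
\[
2\tr\nabla X_t=|X|^2+2(t-\eta)h_\xi+2(t-\xi)h_\eta.
\]
This proves \eqref{eq:Q}. Since $(t+s)P(t)=t^3+(p-s^2)t+sp$, it also shows
that $Q$ has the form $-2t^3+2\alpha t+\beta$. Let $F_0$ be the primitive of
$Q$ with $F_0(0)=0$.

For fixed $t$, Proposition~\ref{prop:killing} gives
$\grad\Phi(t)=HX_t+\nabla_XX_t=2HX_t$. Hence on $M_0$, by \eqref{eq:Xt} and
\eqref{eq:Q},
\[
\grad\bigl(\Phi(\xi)\bigr)
=\bigl(2(\xi-\eta)h_\xi+|X|^2\bigr)\grad\xi=Q(\xi)\grad\xi.
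\]
So $C_1:=\Phi(\xi)-F_0(\xi)$ is locally constant on $M_0$, and in the same way
so is $C_2:=\Phi(\eta)-F_0(\eta)$. The functions $C_1+C_2$ and $C_1C_2$ are
symmetric in $\xi$ and $\eta$, so they are polynomials in $s$, $p$ and the
coefficients of $\Phi$. They are thus smooth on $M$, and constant because
$M_0$ is dense. The continuous functions $C_1$ and $C_2$ are then roots of a
fixed quadratic, so they are constant as well.
\end{proof}

For a real number $e$ we introduce the quartic
\begin{equation}\label{eq:Ve}
\begin{split}
V_e(z)&=F(e+z)+G(e)\\
&=-\tfrac12z^4-2ez^3+\tfrac12Q'(e)z^2+Q(e)z+F(e)+G(e).
\end{split}
\end{equation}

\begin{lemma}\label{lem:Ve}
At any point where $P(e)=0$ and $X_e=0$, the function $z=s-2e$ satisfies
$z|X|^2=V_e(z)$. Furthermore, $V_e(0)=F-G$ if $e=\eta$ at that point, and
$V_e(0)=G-F$ if $e=\xi$ there.
\end{lemma}
\begin{proof}
The eigenvalues of $A$ are $e$ and $e+z$, and $\Phi(e)=0$. Hence
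\[
z|X|^2=\Phi(e+z)+\Phi(e)=F(\xi)+G(\eta).
\]
Since $F-G$ is constant, the right side is $V_e(z)$, whichever eigenvalue is
the larger. By \eqref{eq:FG}, $G(e)=0$ if $e=\eta$ and $F(e)=0$ if $e=\xi$,
which gives the values of $V_e(0)$.
\end{proof}

\subsection{The anti-selfdual Weyl tensor}

\begin{lemma}\label{lem:W}
On $M_0$, $W^-$ has the double eigenvalue $(F-G)/(\xi-\eta)^3$. In particular,
$g$ is selfdual if and only if $F=G$.
\end{lemma}
\begin{proof}
If $U$ and $Y$ lie in the same eigenline, then \eqref{eq:curv} gives
$[R_{U,Y},A]=0$. So the curvature operator preserves the span of the area
forms of $L_\xi$ and $L_\eta$. Consequently $W^-$ preserves the plane
$E\subset\Lambda^-$ orthogonal to these forms.

Now let $U\in L_\xi$ and $Y\in L_\eta$ be unit vectors. The forms
$U^\flat\wedge Y^\flat+(JU)^\flat\wedge(JY)^\flat$ fill out a circle in $E$.
The Rayleigh quotient of the curvature operator on such a form is
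$\mu=2g(R_{U,Y}Y,U)$. Applying \eqref{eq:curv} to $Y$ and pairing with $U$, we
get $(\xi-\eta)\mu=h_\eta-h_\xi$. Thus $\mu$ does not depend on $U,Y$, and by
(a), $W^-=\mu-\frac12s$ on $E$. By \eqref{eq:Q} and \eqref{eq:FG},
\[
2(\xi-\eta)^2\mu=2\,\frac{F(\xi)-G(\eta)}{\xi-\eta}-Q(\xi)-Q(\eta)
=s(\xi-\eta)^2+2\,\frac{C_1-C_2}{\xi-\eta}.
\]
This gives the eigenvalue. The last assertion follows because $W^-$ is
trace-free and $M_0$ is dense.
\end{proof}

\subsection{The three cases}

\begin{prop}\label{prop:tri}
Exactly one of the following holds\textup:
\begin{itemize}
\item[(i)] $K_1$ and $K_2$ are independent on a dense open set\textup;
\item[(ii)] $s$ is not constant, and $P(e)$ vanishes identically for some
constant $e$, so that $K_2=eK_1$\textup;
\item[(iii)] $K_1=K_2=0$ and $\Ric$ is parallel.
\end{itemize}
\end{prop}
\begin{proof}
If $s$ is constant, \eqref{eq:MT} gives (iii). Otherwise consider the
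holomorphic section $X\wedge X_0$. If it is not identically zero, it is
non-zero on a dense open set and (i) holds. If it is identically zero, then
$\grad\xi\wedge\grad\eta=0$ on $M_0$ by \eqref{eq:Xt}. These gradients lie in
different eigenlines. So near a point of $M_0$ where $X\neq0$, one of them is
non-zero and the other vanishes identically. Thus some $P(e)$ vanishes on an
open set, and hence everywhere by (c).
\end{proof}

In case (iii), the de Rham theorem shows that $g$ is Einstein or is a local
product of two Riemann surfaces, whose curvatures are the constant eigenvalues
of $\Ric$.

\section{The ortho-toric case}\label{s:ortho}

Given polynomials $F$ and $G$, consider the almost hermitian structure defined,
where $\xi>\eta$ and $F(\xi)>0>G(\eta)$, by
\begin{gather}
\label{eq:orthog}
g=(\xi-\eta)\Bigl(\frac{d\xi^2}{F(\xi)}-\frac{d\eta^2}{G(\eta)}\Bigr)
+\frac{F(\xi)(d\tau_1+\eta\,d\tau_2)^2-G(\eta)(d\tau_1+\xi\,d\tau_2)^2}{\xi-\eta},\\
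\label{eq:orthoJ}
Jd\xi=\frac{F(\xi)}{\xi-\eta}(d\tau_1+\eta\,d\tau_2),\qquad
Jd\eta=\frac{G(\eta)}{\eta-\xi}(d\tau_1+\xi\,d\tau_2).
\end{gather}
Its K\"ahler form is $\omega=d\sigma\wedge d\tau_1+d\pi\wedge d\tau_2$, where
$\sigma=\xi+\eta$ and $\pi=\xi\eta$.

\begin{theo}\label{th:ortho}
{\rm (i)} Near any point where $K_1$ and $K_2$ are independent, a weakly
selfdual K\"ahler surface is given by \eqref{eq:orthog}--\eqref{eq:orthoJ},
with the quartics of Proposition~{\rm\ref{prop:quartics}} and
$K_j=\partial/\partial\tau_j$.

\smallskip\noindent{\rm (ii)} Conversely, let $F=kt^4+\ell t^3+\cdots$ be any
polynomial of degree $4$, and let $F-G$ be any constant. Then
\eqref{eq:orthog}--\eqref{eq:orthoJ} is a weakly selfdual K\"ahler structure
with $K_1,K_2$ independent. It is selfdual if and only if $F=G$.
\end{theo}
\begin{proof}
(i) At such a point $A$ is not scalar, since $K_2=(s-A)K_1$. We have
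\[
K_1=J\grad\xi+J\grad\eta,\qquad K_2=\eta J\grad\xi+\xi J\grad\eta,
\]
so $d\xi,Jd\xi,d\eta,Jd\eta$ is an orthogonal coframe and $K_1,K_2,JK_1,JK_2$
is a frame. These four fields commute, because $K_1$ and $K_2$ are holomorphic
and their potentials Poisson-commute. The dual coframe is therefore closed;
write its first two members as $d\tau_1,d\tau_2$. Evaluating on the frame gives
\[
Jd\xi=|d\xi|^2(d\tau_1+\eta\,d\tau_2),\qquad
Jd\eta=|d\eta|^2(d\tau_1+\xi\,d\tau_2).
\]
By \eqref{eq:Xt} and \eqref{eq:FG}, $(\xi-\eta)|d\xi|^2=F(\xi)$ and
$(\eta-\xi)|d\eta|^2=G(\eta)$. This proves \eqref{eq:orthoJ}, and
\eqref{eq:orthog} is the expression of $g$ in the orthogonal coframe.

(ii) The forms $\omega$,
\[
Jd\tau_1=-\frac{\xi\,d\xi}{F(\xi)}-\frac{\eta\,d\eta}{G(\eta)}
\quad\text{and}\quad
Jd\tau_2=\frac{d\xi}{F(\xi)}+\frac{d\eta}{G(\eta)}
\]
are closed, so the structure is K\"ahler. The Killing fields
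$\partial/\partial\tau_j$ have potentials $\sigma$ and $\pi$. Hence
$\Xi=\grad\sigma$ and $\Xi_t=t\,\Xi-\grad\pi$ are holomorphic.

Let $B$ be the hermitian endomorphism equal to $\xi$ on $\C\grad\xi$ and to
$\eta$ on $\C\grad\eta$. Then $B\,\Xi_t=t\,\Xi_t-(t^2-\sigma t+\pi)\Xi$.
Differentiate this in a direction $U$ and keep the part antilinear in $U$. The
derivatives of $\Xi$ and $\Xi_t$ drop out, and the right side gives
$\frac12(U^*\Xi_t)\Xi$. As the $\Xi_t$ span $TM$, the antilinear part of
$U\mapsto\nabla_UB$ is $\frac12\Xi U^*$. The linear part is its adjoint, so $B$
is hamiltonian.

Since $|\Xi\wedge\Xi_0|^2=-F(\xi)G(\eta)$ and $F'=G'$, fact (d) gives
\begin{align*}
\rho&=-\tfrac12\,d\,\frac{F'(\xi)(d\tau_1+\eta\,d\tau_2)
-F'(\eta)(d\tau_1+\xi\,d\tau_2)}{\xi-\eta}\\
&=-2k\,d\bigl((\sigma^2-\pi)\,d\tau_1+\sigma\pi\,d\tau_2\bigr)
-\tfrac32\ell\,\omega.
\end{align*}
The $2$-form of $B$ is
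$(\sigma\,d\sigma-d\pi)\wedge d\tau_1+\pi\,d\sigma\wedge d\tau_2$, so this says
that $\Ric=-2k(B+\sigma)-\frac32\ell$. Hence $A=-2kB-\frac12\ell$ is
hamiltonian, and $g$ is weakly selfdual by Lemma~\ref{lem:MT}. The eigenvalues
of $A$ are obtained from $\xi,\eta$ by an invertible affine substitution. So
$K_1,K_2$ are independent, and the quartics of Proposition~\ref{prop:quartics}
differ by $\pm8k^3(F-G)$. Lemma~\ref{lem:W} completes the proof.
\end{proof}

\section{The Calabi case}\label{s:calabi}

\subsection{The local form}

Let $\Sigma$ be a Riemann surface with a positive or negative definite K\"ahler
metric $(g_\Sigma,\omega_\Sigma)$. Its curvature $\kappa$ is defined by
$\rho_\Sigma=\kappa\,\omega_\Sigma$. Let $\theta=d\tau+\gamma$, where $\gamma$
is a local primitive of $\omega_\Sigma$. The Calabi construction \cite{calabi}
is the structure
\begin{equation}\label{eq:calabi}
g=z\,g_\Sigma+\frac{dz^2}{\Theta(z)}+\Theta(z)\,\theta^2,\qquad
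Jdz=\Theta(z)\,\theta,\qquad \omega=d(z\theta),
\end{equation}
defined where $zg_\Sigma$ and $\Theta(z)$ are positive. It is K\"ahler, because
$dz/\Theta+i\theta$ is a $(1,0)$-form whose differential $i\omega_\Sigma$ has
type $(1,1)$. We shall need only the case
\begin{equation}\label{eq:V}
z\,\Theta(z)=V(z)=kz^4+\ell z^3+\varepsilon z^2+C,\qquad k\ne0.
\end{equation}
For $c\ne0$, the data $z/c$, $cg_\Sigma$, $c\theta$, $c^{-3}V(c\,\cdot)$
define the same structure. One can therefore always arrange that $z>0$ and
$\varepsilon\in\{-1,0,1\}$.

The field $\Xi=\grad z$ is holomorphic, since $J\Xi=\partial/\partial\tau$ is
Killing. Let $L=\C\,\Xi$, and let $\Pi$ be the orthogonal projection onto $L$.
If $Z$ is a local holomorphic lift of a non-vanishing holomorphic vector field
$Z_\Sigma$ on $\Sigma$, then $|\Xi\wedge Z|^2=V(z)\,g_\Sigma(Z_\Sigma,Z_\Sigma)$.
So (d) gives $\rho=\kappa\,\omega_\Sigma-\frac12d\bigl(z^{-1}V'(z)\,\theta\bigr)$,
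that is,
\begin{equation}\label{eq:ric}
\Ric=-2k(z\Pi+z)-\tfrac32\ell+\frac{\kappa-\varepsilon}{z}\,(1-\Pi).
\end{equation}

\begin{theo}\label{th:calabi}
{\rm (i)} In case {\rm (ii)} of Proposition~{\rm\ref{prop:tri}}, the structure
is given near any point where $K_1\ne0$ by \eqref{eq:calabi}--\eqref{eq:V},
with $z=s-2e$ and $V=V_e$. The metric $g_\Sigma$ has constant curvature
$\varepsilon$.

\smallskip\noindent{\rm (ii)} Conversely, if $g_\Sigma$ has constant curvature
$\varepsilon$, then \eqref{eq:calabi}--\eqref{eq:V} is weakly selfdual, belongs
to case {\rm (ii)}, and is locally of cohomogeneity one. It is selfdual if and
only if $C=0$.
\end{theo}
\begin{proof}
(i) Since $Q(e)=0$, the quartic $V_e$ has the form \eqref{eq:V}, with
$k=-\frac12$ and $\ell=-2e$. Equation \eqref{eq:Q} at the eigenvalue $e$ reads
$|X|^2=2zh$, where $h$ is the corresponding eigenvalue of $H$. We work where
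$X\neq0$, so $z\ne0$, and $|X|^2=\Theta(z)$ by Lemma~\ref{lem:Ve}. The equation
$X_e=0$ says that $L=\C X$ is the eigenline of $A$ for $e+z$. As
$2HX=\grad|X|^2$, we conclude that
\begin{equation}\label{eq:H}
2H=\Theta'(z)\ \text{ on }L,\qquad 2H=\Theta(z)/z\ \text{ on }L^\perp.
\end{equation}
Put $\theta=Jdz/\Theta(z)$, and split $\omega=dz\wedge\theta+\omega^\perp$
according to $L\oplus L^\perp$. The form $dJdz$ corresponds to $2H$, so
\eqref{eq:H} gives $d\theta=\omega^\perp/z$.

The commuting holomorphic fields $X$ and $JX$ define a foliation whose local
leaf space is a Riemann surface $\Sigma$. The closed form $d\theta$ has kernel
$L$, so it descends to an area form $\omega_\Sigma$. This proves
\eqref{eq:calabi}. On $L^\perp$ we have $\Ric=e+s=z+3e$, and comparison with
\eqref{eq:ric} gives $\kappa=\varepsilon$.

(ii) Put $B=z\Pi=z\,\Xi\,\Xi^*/\Theta$. By \eqref{eq:ric},
$A=-2kB-\frac12\ell$, so we must show that $B$ is hamiltonian. Computing
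$dJdz=d(\Theta\theta)$ shows that $\nabla\Xi$ is given by \eqref{eq:H}. For
$U\in L^\perp$ we have $dz(U)=0$ and $2\nabla_U\Xi=(\Theta/z)U$, whence
$2\nabla_UB=U\Xi^*+\Xi U^*$. For $U\in L$ we have $\nabla_U\Xi\in L$, so
$\nabla_U\Pi=0$ and
\[
2\nabla_UB=2\,dz(U)\,\Pi=U\Xi^*+\Xi U^*.
\]
Thus $g$ is weakly selfdual. The endomorphism $A$ has the constant eigenvalue
$e=-\frac12\ell$, and $s-2e=-2kz$. So we are in case (ii), with
$V_e(0)=-8k^3C$. By Lemmas~\ref{lem:Ve} and~\ref{lem:W}, $g$ is selfdual if and
only if $C=0$.

Finally, let $Z$ be a local Killing field of $\Sigma$, and write
$\iota_Z\omega_\Sigma=-df$. The sum of the horizontal lift of $Z$ and
$f\,\partial/\partial\tau$ preserves $z$, $\theta$ and $g_\Sigma$, hence $g$ and
$J$. Together with $\partial/\partial\tau$, these fields span the tangent
spaces of the level sets of $z$. No local isometry orbit is open, since $s$ is
not constant.
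\end{proof}

The symmetries just constructed form a central extension of the isometry
algebra of $\Sigma$. If $z>0$, it is the Lie algebra of $U(2)$, $U(1,1)$ or
$\mathrm{Nil}\rtimes S^1$, according as $\varepsilon$ is positive, negative or
zero.

\subsection{The metric on the first Hirzebruch surface}

Let $r$ be the euclidean norm on $\C^2\setminus\{0\}$. The form
$\theta_0=Jd\log r$ is the standard connection of the Hopf fibration, whose
fibres have period $2\pi$. Its curvature $d\theta_0$ is the area form of the
metric of curvature $2$ on $\C P^1$. Set
\begin{equation}\label{eq:model}
\omega=d(z\theta_0),\qquad z=\Bigl(\frac{1+3r^2}{1+r^2}\Bigr)^{1/2}\in(1,\sqrt3).
\end{equation}
Then $d\log r=z\,dz/V(z)$ with $V(z)=\frac12(z^2-1)(3-z^2)$. So
\eqref{eq:model} has the form \eqref{eq:calabi}--\eqref{eq:V} with
$\kappa=\varepsilon=2$, and it is weakly selfdual.

The surface $F_1$ is obtained from $\C^2\setminus\{0\}$ by adding the curves
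$r=0$ and $r=\infty$. Near the first, $r^2$ is the squared norm on a hermitian
line bundle, and $z=1+r^2+\cdots$ is a smooth function of $r^2$. Hence
\[
\omega=d\theta_0+d\Bigl(\frac{z-1}{2r^2}\,Jd(r^2)\Bigr)
\]
extends smoothly and is positive along the curve. The same argument applies at
$r=\infty$, with $r^{-2}$ and $\sqrt3-z$ in place of $r^2$ and $z-1$. We obtain
a K\"ahler metric on $F_1$. It is the member of Calabi's extremal family
\cite{calabi} singled out in \cite{ACG}.

\section{The compact case}\label{s:compact}

We first compare the speeds of rotation of a Killing field at the minimum and
at the maximum of its potential.

\begin{lemma}\label{lem:period}
Let $z$ be a non-constant Killing potential, with range $[a,b]$, on a compact
connected K\"ahler manifold $N$. Suppose that $|dz|^2=\Theta(z)$ for a smooth
function $\Theta$ on $[a,b]$. Then $\Theta>0$ on $(a,b)$, and
\[
\Theta(a)=\Theta(b)=0,\qquad \Theta'(a)=-\Theta'(b)>0.
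\]
The flow of $J\grad z$ is a circle action of period $4\pi/\Theta'(a)$, which is
free on $z^{-1}(a,b)$.
\end{lemma}
\begin{proof}
The zeros of $\Theta$ are the critical values of $z$. Let $x$ be a critical
point, let $c=z(x)$, and let $T$ be the hessian of $z$ at $x$. It is non-zero
by (c). Taking the hessian of $|dz|^2=\Theta(z)$ at $x$ gives
$2T^2=\Theta'(c)T$. Hence $\Theta'(c)\ne0$, and $T$ is $\frac12\Theta'(c)$
times a non-zero hermitian projection. The flow of $J\grad z$ acts on $T_xN$ by
$\exp(i\tau T)$. By (c), its least period on $N$ is therefore
$4\pi/|\Theta'(c)|$.

It follows that $|\Theta'(a)|=|\Theta'(b)|$. Since $\Theta\ge0$ and its zeros
are simple, it has no zero in $(a,b)$, and $\Theta'(a)>0>\Theta'(b)$. In normal
coordinates at $x$ the action is $\exp(i\tau T)$, which is free away from its
fixed points. The gradient flow of $z$ commutes with the action, and it carries
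any point of $z^{-1}(a,b)$ into such a neighbourhood. So the action is free on
$z^{-1}(a,b)$.
\end{proof}

Now let $M$ be a compact weakly selfdual K\"ahler surface with $s$ not
constant. Let $e\in\R$, and let $N$ be a component of the zero set of $X_e$;
the case $N=M$ is allowed. By (c), $N$ is a compact totally geodesic complex
submanifold with $TN=\ker\nabla X_e$. Since $\nabla_XX_e=HX_e=0$ along $N$,
\emph{the field $X$ is tangent to $N$}. So $z=s-2e$ restricts to a Killing
potential on $N$, with gradient $X$. Note also that $P(e)$ is constant on $N$.

\begin{prop}\label{prop:sign}
Suppose that $P(e)=0$ on $N$ and that $z$ is not constant on $N$. Then the
range $[a,b]$ of $z$ on $N$ does not contain $0$, and for some $w>0$,
\begin{equation}\label{eq:key}
V_e(z)=w\,z(z-a)(b-z)-\tfrac12(z-a)^2(z-b)^2.
\end{equation}
In particular, $V_e(0)=-\frac12a^2b^2<0$.
\end{prop}
\begin{proof}
By Lemma~\ref{lem:Ve}, $z|X|^2=V_e(z)$ on $N$. If $0\in[a,b]$, then $V_e(0)=0$
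and $\Theta(z)=V_e(z)/z$ is a cubic polynomial. So in every case $\Theta$ is
smooth on $[a,b]$. The equality $|X|^2=\Theta(z)$ holds where $z\ne0$, and
hence on all of $N$ by continuity. Put $w=\Theta'(a)/(b-a)$. By
Lemma~\ref{lem:period}, $w>0$ and the function
\[
D(z)=\Theta(z)-w(z-a)(b-z)
\]
has double zeros at $a$ and at $b$. It cannot be a cubic, so $0\notin[a,b]$.
The quartic $zD(z)$ has leading coefficient $-\frac12$ and the same double
zeros, which proves \eqref{eq:key}.
\end{proof}

\begin{theo}\label{th:compact}
Let $M$ be a compact connected weakly selfdual K\"ahler surface whose scalar
curvature is not constant. Then, after rescaling, $M$ is holomorphically
isometric to $F_1$ with the metric \eqref{eq:model}.
\end{theo}
\begin{proof}
\emph{Case {\rm (i)} of Proposition~{\rm\ref{prop:tri}} is impossible.} Assume
that it holds. Let $e$ be either the minimum of $\eta$ or the maximum of $\xi$,
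attained at a point $x$. Then $P(e)=(e-\xi)(e-\eta)$ is non-negative on $M$ and
vanishes at $x$, so $X_e(x)=0$. Let $N$ be the component through $x$ of the
zero set of $X_e$.

We claim that $s$ is not constant on $N$. Otherwise $X=0$ along $N$, so
$T_xN\subset\ker H$. Let $e'=s(x)-e$ be the other eigenvalue of $A$ at $x$. By
\eqref{eq:hess}, at $x$ we have
\[
\nabla X_e=H(A-e'),\qquad \nabla X_{e'}=H(A-e).
\]
Since $(A-e')(A-e)=0$ at $x$, it follows that
\[
\im(A-e)\subset\ker\nabla X_e=T_xN\subset\ker H.
\]
Thus both $X_{e'}$ and $\nabla X_{e'}$ vanish at $x$. By (c), the Killing field
$JX_{e'}=e'K_1-K_2$ is zero, contrary to our assumption. This proves the claim.

Proposition~\ref{prop:sign} now gives $V_e(0)<0$ for both choices of $e$. By
Lemma~\ref{lem:Ve}, the minimum of $\eta$ yields $F-G<0$, while the maximum of
$\xi$ yields $G-F<0$. This is absurd.

\smallskip
\emph{Case {\rm (ii)}.} Here Proposition~\ref{prop:sign} applies with $N=M$. By
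\eqref{eq:key},
\[
0=Q(e)=V_e'(0)=ab(a+b-w).
\]
Hence $a+b=w>0$, so $0<a<b$, and \eqref{eq:key} becomes
\[
V_e(z)=\tfrac12(z^2-a^2)(b^2-z^2).
\]
In particular $\varepsilon=\frac12(a^2+b^2)$ and $\Theta'(a)=b^2-a^2$.

By Lemma~\ref{lem:period}, $M^\circ=z^{-1}(a,b)$ is the complement of the zero
set of $K_1$. That set has real codimension at least two, so $M^\circ$ is
connected. The flow of $X/\Theta$ preserves $\theta$ and $K_1$, and it
identifies $M^\circ$ with $(a,b)\times S$, where $S$ is a level set of $z$.
Again by Lemma~\ref{lem:period}, $S$ is a principal circle bundle over a
compact connected Riemann surface $\Sigma$, with fibres of period
$4\pi/(b^2-a^2)$. By Theorem~\ref{th:calabi}, formula \eqref{eq:calabi} holds
on all of $M^\circ$, and $g_\Sigma$ has constant curvature $\varepsilon>0$. So
$\Sigma$ is a round sphere of area $4\pi/\varepsilon$.

The area form $\omega_\Sigma$ is the curvature of the connection $\theta$, so
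its integral is an integer multiple of the period. This integer is
\[
\frac{b^2-a^2}{\varepsilon}=2\,\frac{b^2-a^2}{b^2+a^2}\in(0,2).
\]
It must be $1$, and so $b^2=3a^2$. Rescale $g$ so that $a=1$. Then $V_e$,
$g_\Sigma$ and the period $2\pi$ agree with those of \eqref{eq:model}. A circle
bundle with connection over $S^2$ is determined by its curvature, so
$(S,\theta)$ is the Hopf bundle with the connection $\theta_0$. Thus $M^\circ$
is holomorphically isometric to $\C^2\setminus\{0\}$ with the metric
\eqref{eq:model}.

Removing submanifolds of codimension at least two does not change riemannian
distances. Our isometry therefore extends to a distance-preserving bijection
$M\to F_1$. Such a map is smooth by the Myers--Steenrod theorem \cite{MS}, and
it is holomorphic by continuity.
\end{proof}

Propositions~\ref{prop:killing} and~\ref{prop:tri} and
Theorems~\ref{th:ortho}--\ref{th:compact} together prove the theorem stated in
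the introduction. We also recover Chen's result.

\begin{cor}[\cite{chen}]
A compact selfdual K\"ahler surface is locally symmetric.
\end{cor}
\begin{proof}
The metric \eqref{eq:model} has $C=-\frac32$, so it is not selfdual. By
Theorem~\ref{th:compact}, $s$ is constant and $\Ric$ is parallel. On a K\"ahler
surface with $W^-=0$, the curvature tensor is determined by $\Ric$, $g$ and
$J$, so it is parallel too.
\end{proof}

\end{document}
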